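\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EF}{\mathbb{E}_{\mathcal{F}}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\op}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newcommand{\fro}[1]{\lVert #1\rVert_{\mathrm{F}}}
\newcommand{\Lp}[2]{\big\lVert #1\big\rVert_{L^{#2}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\eps}{\varepsilon}

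\title{Optimal Lower Bounds on Zeroth-Order Sampling\\ for Well-Conditioned Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every algorithm which samples $\kappa$-conditioned densities on $\R^d$ from exact evaluations of the log-density needs $\Omega(d\min\{\sqrt\kappa,d\})$ evaluations. When $\kappa$ and $\log\frac1\eps$ are at most a small power of $d$, the bound improves to $\Omega(d\sqrt\kappa\log\frac d\eps)$ for total variation error $\eps$. The hard targets are centered Gaussians, for which the first bound is optimal up to a logarithm and the second up to a constant. Both bounds hold for randomized adaptive algorithms that may query any linear functional of the log-density, so they also cover partial derivatives and sketched gradients. The second bound rests on a structural theorem: on a Gaussian random matrix, $N$ adaptive linear measurements cannot predict a Chebyshev polynomial of degree much larger than $N/d$. We also obtain an $\Omega(d^2)$ membership lower bound for sampling ellipsoids, and a tight lower bound for derivative-free minimization of quadratics.
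\end{abstract}

\tableofcontents

\section{Introduction}

A density proportional to $e^{-f}$ on $\R^d$ is \emph{$\kappa$-conditioned} if $I\preceq\nabla^2f\preceq\kappa I$ everywhere. Such densities are the standard benchmark for high-dimensional sampling, and the costs of practical samplers on them are products of powers of $\kappa$ and $d$. Lee, Shen and Tian \cite{LST21} proved that such a product is unavoidable for the Metropolis-adjusted Langevin algorithm. They presented this as a step towards lower bounds that hold for every algorithm.

For gradient queries, later work has shown that the dimension factor belongs to the algorithm. Gaussians cost $\widetilde\Theta(\min\{\sqrt\kappa,d\})$ gradients \cite{CDLLN24}, and $d^{o(1)}$ gradients suffice for all $2$-conditioned targets \cite{Ope26}. A gradient consists of $d$ numbers, however, and many samplers never compute one. The Metropolized random walk, hit-and-run, slice sampling, Gibbs sampling and the zig-zag process read one value or one partial derivative at a time. They can adapt after every number, and can spend their numbers at $d$ different points for the price of one finite-difference gradient. The gradient lower bounds say little about them, and leave open a cost as small as $\widetilde O(d+\sqrt\kappa)$. This leads to our question.
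\begin{center}
\emph{How many numbers must any algorithm learn about a well-conditioned density\\ in order to draw one sample from it?}
\end{center}
We show that the dimension and the square root of the condition number must multiply. For Gaussian targets in high dimension we determine the answer up to a constant factor.

\subsection{Our results}

A \emph{linear query} returns, exactly, one real linear functional of $f$ chosen by the algorithm. Values, directional derivatives, Hessian entries and weighted integrals of $f$ are all linear queries. Our hard instances have $f(x)=\frac12x^\top Ax$, so the mode is known, and a linear query amounts to $\tr(QA)$ for a symmetric matrix $Q$.

An \emph{$\eps$-sampler with budget $N$} is a randomized adaptive algorithm that makes at most $N$ linear queries and, for every $I\preceq A\preceq\kappa I$, outputs a point whose law is within total variation distance $\eps$ of $\Nor(0,A^{-1})$. Computation is unrestricted. Any sampler for all $\kappa$-conditioned densities must meet this requirement. Below, $C_0$ is a large universal constant and $c_0>0$ is a small one.

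\begin{theorem}\label{thm:all}
For all $d,\kappa\ge C_0$, every $\frac12$-sampler has budget $\Omega(d\min\{\sqrt\kappa,d\})$.
\end{theorem}

For Gaussians this is optimal up to a factor $O(\log d)$ for every $\kappa$, and up to a constant for $\kappa\ge d^2$ (see Section~\ref{ssec:upper}). In high dimension we close the logarithmic gap and capture the dependence on accuracy.

\begin{theorem}\label{thm:sharp}
Let $C_0\le\kappa\le d^{c_0}$ and $\exp(-d^{c_0})\le\eps\le\frac12$. The least budget of an $\eps$-sampler is
\[\Theta\Big(d\sqrt\kappa\,\log\frac d\eps\Big).\]
The upper bound uses only evaluations of $f$.
\end{theorem}

In this range, the best use of linear information is thus, up to a constant, to assemble full gradients by finite differences and run a Krylov method. Since a gradient is $d$ linear queries, dividing by $d$ recovers the $\Omega(\min\{\sqrt\kappa,d\})$ gradient lower bound of \cite{CDLLN24}, and its $\Omega(\sqrt\kappa\log d)$ bound for $\kappa\le d^{c_0}$.

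Theorem~\ref{thm:sharp} comes from a statement that does not mention sampling. Let $G$ be drawn from the Gaussian orthogonal ensemble (GOE), scaled to have limiting spectrum $[-2,2]$. Let $U_j$ be the Chebyshev polynomial of the second kind for this interval. A Krylov method with $k$ matrix-vector products produces vectors $u,v$ with $u^\top U_j(G)v\approx0$ for $j>2k$. We show that arbitrary linear queries obey the same limit, up to a constant.

\begin{theorem}\label{thm:cone}
Let $\F$ be the transcript of a randomized algorithm making $N$ adaptive linear queries to $G$, and let $k=\max\{1,\frac{N+1}d\}$. For every integer $j$ with $k\le j\le d^{1/6}$, and a universal constant $C$,
\[\E\,\op{\E[U_j(G)\mid\F]}\le4\Big(\frac{115k}{j}\Big)^{j/2}+\frac{Cj^C}{\sqrt d}.\]
\end{theorem}

We record two consequences for neighboring problems. Let $\mathbb B$ be the Euclidean unit ball.

\begin{corollary}\label{cor:body}
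Let $d,R\ge C_0$. Sampling uniformly, to total variation error $\frac12$, from a convex body $\mathbb B\subseteq K\subseteq R\,\mathbb B$ requires $\Omega(d\min\{R,d\})$ membership queries, even if $K$ is a centered ellipsoid.
\end{corollary}

\begin{corollary}\label{cor:opt}
Let $C_0\le\kappa\le d^{c_0}$ and $d^{-1/4}\le\eps\le\kappa^{-6}$. Suppose an algorithm, given $b\in\R^d$, finds $x$ with $|x-A^{-1}b|\le\eps|A^{-1}b|$ with probability at least $\frac12$ for every $I\preceq A\preceq\kappa I$. Then it needs $\Omega(d\sqrt\kappa\log\frac1\eps)$ linear queries to $A$.
\end{corollary}

The second corollary matches the conjugate gradient method run with finite differences.

\subsection{Technical overview}

The gradient lower bounds for Gaussians use rotational symmetry. After $k$ matrix-vector products, the unexplored part of the matrix is again an invariant random matrix, of dimension $d-k$. This structure is lost after $d$ evaluations, since the query points already span $\R^d$. We use instead that the matrices consistent with a transcript form an affine subspace.

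\paragraph{All condition numbers.} We take $A$ block diagonal, with $L\approx d/b$ independent blocks of size about $b\approx\sqrt\kappa$. Each block is built from a uniformly random point of the convex body $\{0\preceq W\preceq I\}$, which has dimension $D\approx b^2$. A point within distance about $1/D$ of the boundary gives a nearly singular block, and a true sample reveals this by being unusually large on that block. A sampler must therefore flag almost all nearly singular blocks while flagging few blocks overall.

With fewer than $LD/4\approx d\sqrt\kappa$ queries this is impossible. Even after we reveal the flagged blocks, the posterior is uniform on a convex set of dimension $\Omega(LD)$. Almost all of its volume is near its boundary, so many unflagged blocks are nearly singular.

\paragraph{The sharp bound.} We take $A\propto(1+\rho^2)I-\rho G$ with $1-\rho\approx\kappa^{-1/2}$. Its inverse is proportional to $\sum_n\rho^nU_n(G)$, so a normalized true sample $u$ satisfies $u^\top U_j(G)u\approx\rho^j$. This signal stays above the noise until $j\approx\sqrt\kappa\log d$, and Theorem~\ref{thm:cone} then forces $N\gtrsim dj$.

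To prove Theorem~\ref{thm:cone} we write the generating function of the $U_n(G)$ as an adjugate divided by a determinant, and replace both by their Wick-ordered versions. Their posterior means are ordinary adjugates and determinants of a complex matrix $M$ lying in the span of the queries. However the queries are chosen, $\fro M^2$ is about $N/d$. The adjugate of $I-zM$ then grows at most like $\exp(O(|z|^2N/d))$, so its Taylor coefficients decay rapidly beyond degree $O(N/d)$. It remains to divide by the determinant. Bessel's inequality shows that its posterior mean hardly depends on anything but $\tr G$, and is close, coefficient by coefficient, to the zero-free function $\exp(-z\tr G-z^2)$.

\subsection{Prior work}

\paragraph{Lower bounds for sampling.} The bounds of \cite{LST21} concern specific Markov chains. The closest work to ours is \cite{CDLLN24}, which proves the gradient analogs of Theorem~\ref{thm:all} and of the constant-accuracy case of Theorem~\ref{thm:sharp}, by a Wishart argument and a reduction to block Krylov methods. Zhou and Suzuki \cite{ZS26} treat the dependence on accuracy for Gaussians in the gradient model. For convex bodies, Vempala \cite{Vem26} recently proved nearly quadratic membership lower bounds for linear optimization and uniform sampling. For sampling, Corollary~\ref{cor:body} gives a fully quadratic bound and tracks the aspect ratio. We know of no earlier lower bound of order $d\sqrt\kappa$ for sampling Gaussians from exact values.

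\paragraph{Zeroth-order upper bounds.} About $\kappa d$ steps suffice for general $\kappa$-conditioned targets, using the Metropolized random walk \cite{ALPW24}, the Gibbs sampler \cite{ALZ24}, or the In-and-Out walk from a warm start \cite{KV26}. Theorem~\ref{thm:all} shows that no method can improve on these by more than about $\sqrt\kappa$ when $\kappa\le d^2$.

\paragraph{Sources of the techniques.} Hiding the smallest eigenvalue at a hard spectral edge is an idea of Braverman, Hazan, Simchowitz and Woodworth \cite{BHSW20}, applied to sampling in \cite{CDLLN24}. Rademacher and Vempala \cite{RV08} proved query lower bounds by showing that a convex set of consistent inputs must be spread out. GOE instances for matrix-vector lower bounds appear in \cite{SAR18}. Scalar queries to a matrix are studied in \cite{RWZ20}, and adaptive linear measurements in \cite{KW23}. Controlling a random matrix through second moments of the coefficients of $\det(I-zM)$ is the method of Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG22}.

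\section{Preliminaries}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm and $\Sym^d$ for the real symmetric $d\times d$ matrices, with inner product $\ip PQ=\tr(PQ)$. Gradients on $\Sym^d$ refer to this inner product, so $\nabla_{ii}=\partial/\partial M_{ii}$ and $\nabla_{il}=\frac12\partial/\partial M_{il}$ for $i\ne l$. The derivative in direction $Z$ is $\partial_Z$, and $\Pi_0$ is the orthogonal projection onto traceless matrices. The letters $C,c$ denote positive universal constants that may change between occurrences, and $\poly(j)$ is any quantity bounded by $Cj^C$.

A GOE matrix $G$ has independent $\Nor(0,2/d)$ coordinates in every orthonormal basis of $\Sym^d$. The polynomials $U_n$ are defined by
\begin{equation}\label{eq:gen}
\sum_{n\ge0}U_n(s)z^n=(1-zs+z^2)^{-1}.
\end{equation}
They are orthonormal for the semicircle law on $[-2,2]$. From $U_n(w+w^{-1})=\sum_{i=0}^nw^{n-2i}$ we get
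\begin{equation}\label{eq:growth}
|U_n(s)|\le(n+1)e^{n\sqrt t}\quad\text{for }|s|\le2+t.
\end{equation}
The resolvent identity applied to \eqref{eq:gen} gives
\begin{equation}\label{eq:diff}
U_n(G)-U_n(G')=\sum_{l+m=n-1}U_l(G)(G-G')U_m(G').
\end{equation}

\subsection{Standard facts}

\begin{fact}[\cite{DS01}]\label{fact:norm}
For $t\ge0$, $\Pr[\op G\ge2+t]\le2\exp(-dt^2/4)$.
\end{fact}

\begin{fact}[\cite{Bai93}]\label{fact:sc}
The expected empirical spectral distribution of $G$ is within Kolmogorov distance $O(d^{-1/4})$ of the semicircle law.
\end{fact}

\begin{fact}[Poincar\'e inequality and hypercontractivity; see \cite{Jan97}]\label{fact:gauss}
If $y\sim\Nor(0,s^2I)$, then $\Var\phi(y)\le s^2\E|\nabla\phi(y)|^2$. If $\phi$ is a polynomial of degree at most $j$ and $p\ge2$, then $\Lp{\phi(y)}p\le(p-1)^{j/2}\Lp{\phi(y)}2$.
\end{fact}

The \emph{Wick ordering} of a scalar- or matrix-valued polynomial $P$ on $\Sym^d$ is $\wick P(G)=\E_Z[P(G+iZ)]$, where $Z$ is an independent GOE matrix. It commutes with differentiation. The following properties are consequences of Gaussian integration by parts.

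\begin{fact}[see \cite{Jan97}]\label{fact:wick}\leavevmode
\begin{enumerate}
\item[(a)] Wick orderings of distinct monomials in the entries $G_{il}$, $i\le l$, are orthogonal. The Wick ordering of $\prod G_{il}^{m_{il}}$ has second moment $\prod m_{il}!\,\Var(G_{il})^{m_{il}}$.
\item[(b)] If $P$ is scalar and homogeneous of degree $n$, then $\frac2d\E\fro{\nabla\wick P}^2=n\,\E(\wick P)^2$.
\item[(c)] If $P$ is matrix-valued, then $\wick{MP(M)}=G\,\wick P-\wick{\E_Z[Z\,\partial_ZP]}$.
\item[(d)] If $P$ is scalar of degree $n$ and $\Phi\in C^n$ has compact support, then $\E[\wick P\,\Phi]=\E[P(\frac2d\nabla)\Phi]$.
\end{enumerate}
\end{fact}

\begin{fact}[Cayley's identity for symmetric matrices \cite{CSS13}]\label{fact:cayley}
Let $X\succ0$ and $S\subseteq[d]$ with $|S|=n$. With the subscript $S$ denoting a principal submatrix,
\[\det(\nabla_S)(\det X)^s=s\big(s+\tfrac12\big)\cdots\big(s+\tfrac{n-1}2\big)(\det X)^s\det\big((X^{-1})_S\big).\]
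\end{fact}

\subsection{Adaptive linear queries}

Algorithms are measurable, and are extended arbitrarily to inputs that violate their promise. Their random seed is independent of the input and is included in the transcript. We write $\F_t$ for the transcript after $t$ queries and $\F$ for the final one. The output is $\F$-measurable. We write $\EF$ and $\Var_\F$ for conditional moments.

Suppose the hidden input is a vector $w$ in a Euclidean space of dimension $m$, and the algorithm sees $y_t=\ip w{Q_t}$ for $t\le N\le m$. We may assume that it makes exactly $N$ queries and that these are orthonormal. Indeed, we can replace each query by its normalized component orthogonal to the earlier ones, and replace a redundant or missing query by a new unit vector orthogonal to the earlier ones. The new transcript determines the old one.

\begin{lemma}\label{lem:posterior}
If $w$ is uniform on a convex body, then given $\F$ it is uniform on the slice consistent with the answers, which almost surely has dimension $m-N$. If $w\sim\Nor(0,s^2I)$, then $y_1,\dots,y_N$ are independent $\Nor(0,s^2)$ variables, and given $\F$ the vector $w-\sum_ty_tQ_t$ is $\Nor(0,s^2I)$ on the orthogonal complement of the queries.
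\end{lemma}
\begin{proof}
Fix the seed. The first query is then deterministic, and the claims for $N=1$ follow from Fubini's theorem. Given $y_1$, the law of $w$ on the resulting hyperplane is again uniform on a convex body, or isotropic Gaussian, and the second query is deterministic. Induct.
\end{proof}

\subsection{Upper bounds for Gaussians}\label{ssec:upper}

For $f(x)=\frac12x^\top Ax$ we have $(Ax)_i=f(x+e_i)-f(x)-f(e_i)$. So $O(d)$ evaluations give a matrix-vector product, and $O(d^2)$ give $A$ itself. As in \cite{CDLLN24}, take a polynomial $P$ of degree $O(\sqrt\kappa\log\frac{\kappa d}\eps)$ approximating $s^{-1/2}$ on $[1,\kappa]$ to relative error $c\eps/\sqrt d$. For $g\sim\Nor(0,I)$, Pinsker's inequality shows that $P(A)g$ is within total variation distance $\eps$ of $\Nor(0,A^{-1})$. The better of the two methods uses
\begin{equation}\label{eq:upper}
O\Big(d\min\Big\{\sqrt\kappa\log\frac d\eps,\ d\Big\}\Big)\quad\text{evaluations.}
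\end{equation}

\section{Lower bound for all condition numbers}

We first define the hard distribution. Fix a universal constant $\sigma\in(0,\frac12)$ so small that $\alpha=400\sigma^{3/2}$ satisfies
\begin{equation}\label{eq:sigma}
\alpha\le\tfrac14,\qquad\alpha\log(e/\alpha)\le\sigma/16.
\end{equation}
Let $L_0$ be a sufficiently large integer depending only on $\sigma$, and set
\[b=\Big\lfloor\min\Big\{\sqrt{\frac{\sigma\kappa}2},\frac d{2L_0}\Big\}\Big\rfloor,\qquad D=\frac{b(b+1)}2,\qquad L=\Big\lfloor\frac d{2b}\Big\rfloor,\qquad\delta=\frac\sigma D.\]
For $C_0$ large enough, $b\ge1$ and $L\ge L_0$. Let $W_1,\dots,W_L$ be independent and uniform on the $D$-dimensional convex body $\mathcal W=\{W\in\Sym^b:0\preceq W\preceq I\}$. Let $A$ be block diagonal with blocks
\[A_l=I_{2b}+\frac1\delta\begin{pmatrix}W_l&0\\0&I-W_l\end{pmatrix},\qquad l\in[L],\]
and equal to the identity on any remaining coordinates. Since $1/\delta\le b^2/\sigma\le\kappa/2$, we have $I\preceq A\preceq\kappa I$. A linear query to $A$ is equivalent to one linear query to $(W_1,\dots,W_L)\in\mathcal W^L$.

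Call block $l$ \emph{regular} if $\delta I\preceq W_l\preceq(1-\delta)I$, and \emph{singular} otherwise. For $x\in\R^d$, with components $x_l\in\R^{2b}$, call block $l$ \emph{flagged} if $|x_l|^2>64\sigma$. We say that $(A,x)$ \emph{passes} if at most $L/4$ blocks are flagged and at most $\alpha L$ singular blocks are unflagged. We will show that true samples pass and that outputs of cheap algorithms do not.

\begin{lemma}\label{lem:inverse}
Let $W$ be uniform on $\mathcal W$ and let $g\sim\Nor(0,I_b)$ be independent of it. Then $\Pr[g^\top W^{-1}g>T]\le D/T$ for all $T>0$.
\end{lemma}
\begin{proof}
Let $u$ be a unit vector and $s\in(0,1)$. For invertible $W$, the inequality $u^\top W^{-1}u\le1/s$ is equivalent to $W\succeq suu^\top$. The set $\{suu^\top\preceq W\preceq I\}$ is a translate of $P\mathcal WP$, where $P=(I-suu^\top)^{1/2}$. The map $W\mapsto PWP$ on $\Sym^b$ has determinant $(\det P)^{b+1}$. Hence
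\[\Pr[u^\top W^{-1}u>1/s]=1-(1-s)^{(b+1)/2}\le\frac{(b+1)s}2.\]
The upper bound is trivial for $s\ge1$. Take $u=g/|g|$ and $s=|g|^2/T$, and average over $g$.
\end{proof}

\begin{lemma}\label{lem:truepass}
If $x\sim\Nor(0,A^{-1})$ given $A$, then $(A,x)$ passes with probability at least $0.9$.
\end{lemma}
\begin{proof}
The pairs $(W_l,x_l)$ are independent across $l$. We can realize $x_l$ with standard Gaussians $g,g'$ so that
\[|x_l|^2\le\delta\,g^\top W_l^{-1}g+\delta\,g'^\top(I-W_l)^{-1}g'.\]
Both $W_l$ and $I-W_l$ are uniform on $\mathcal W$. By Lemma~\ref{lem:inverse} with $T=32D$, a block is flagged with probability at most $\frac1{16}$. For $L_0$ large, Chebyshev's inequality shows that more than $L/4$ blocks are flagged with probability at most $\frac1{20}$.

A block is singular with probability $1-(1-2\delta)^D\le2\sigma$. In that case $A_l$ has an eigenvalue at most $2$, so $x_l$ has variance at least $\frac12$ in some direction. It is then unflagged with probability at most $\Pr[\chi_1^2\le128\sigma]\le10\sqrt\sigma$. The expected number of unflagged singular blocks is thus at most $20\sigma^{3/2}L=\alpha L/20$, and Markov's inequality finishes the proof.
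\end{proof}

\begin{lemma}\label{lem:algfail}
If $x$ is the output of an algorithm with budget $N\le LD/4$, then $(A,x)$ passes with probability at most $e^{-\sigma L/16}$.
\end{lemma}
\begin{proof}
For a fixed $S\subseteq[L]$ with $|S|\le\alpha L$, let $\mathcal E_S$ be the event that at most $L/4$ blocks are flagged and every unflagged block outside $S$ is regular. If $(A,x)$ passes, then some $\mathcal E_S$ occurs.

To bound $\Pr[\mathcal E_S]$, extend the algorithm as follows. If its output flags at most $L/4$ blocks, it goes on to read $W_l$ entirely for every $l$ that is flagged or lies in $S$. This takes at most $LD/2$ further queries. Pad the extended algorithm to $\lfloor3LD/4\rfloor$ queries, and condition on a transcript with at most $L/4$ flagged blocks. By Lemma~\ref{lem:posterior}, $(W_l)_l$ is uniform on a slice $\mathcal C$ of $\mathcal W^L$ of dimension $n\ge LD/4$. The blocks that were read are constant on $\mathcal C$.

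Let $\mathcal C'\subseteq\mathcal C$ be the subset on which all other blocks are regular, and fix any $V\in\mathcal C$. For $W\in\mathcal C'$, the point $W+\delta(W-V)$ lies in the affine hull of $\mathcal C$. Its read blocks are those of $W$. Its other blocks lie in $\mathcal W$, because $-I\preceq W_l-V_l\preceq I$. So the dilation of $\mathcal C'$ about $V$ by the factor $1+\delta$ is contained in $\mathcal C$. Comparing volumes gives
\[\Pr[\mathcal E_S]\le(1+\delta)^{-LD/4}\le e^{-\sigma L/8}.\]
There are at most $(e/\alpha)^{\alpha L}\le e^{\sigma L/16}$ choices of $S$, by \eqref{eq:sigma}. Take a union bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Lemma~\ref{lem:truepass}, the output of a $\frac12$-sampler passes with probability at least $0.4$. For $L_0$ large this exceeds $e^{-\sigma L/16}$. By Lemma~\ref{lem:algfail}, the budget exceeds $LD/4\ge db/32=\Omega(d\min\{\sqrt\kappa,d\})$.
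\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:body}]
Let $\kappa=R^2$ and $K=\{x:x^\top Ax\le\kappa\}$, so that $\mathbb B\subseteq K\subseteq R\,\mathbb B$. One evaluation of $f$ answers a membership query. If $x$ is uniform on $K$ and $g\sim\Nor(0,I)$ is independent, then $|g|\,x/\sqrt{x^\top Ax}\sim\Nor(0,A^{-1})$. A membership algorithm with $N$ queries therefore yields a $\frac12$-sampler with budget $N+1$.
\end{proof}

\section{Structure of adaptive queries to a Gaussian matrix}\label{sec:cone}

In this section we prove Theorem~\ref{thm:cone}. We give the algorithm $\tr G$ as an extra first query, and from here on let $N$ count that query too. Thus
\[Q_1=I/\sqrt d,\qquad\tr Q_t=0\ \text{ for }t\ge2,\qquad N\le kd,\qquad1\le k\le j\le d^{1/6}.\]
By Lemma~\ref{lem:posterior}, $G=\sum_ty_tQ_t+G_\perp$, where $G_\perp$ is conditionally Gaussian on the orthogonal complement of the queries. Let $y_1',\dots,y_N'$ be fresh independent $\Nor(0,2/d)$ variables. Set
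\[X_n=\EF[U_n(G)],\qquad p=2+\tfrac1j,\qquad q=4j+2.\]
Then $\frac1p+\frac1q=\frac12$ and $(p-1)^{j/2}\le2$. By Fact~\ref{fact:gauss}, a polynomial in $G$ of degree at most $j$ has $L^p$ norm at most twice its $L^2$ norm. By Minkowski's inequality, the same holds for the Frobenius norm of a matrix of such polynomials.

\subsection{Chebyshev polynomials under the posterior}

Let $\Lambda=\max_{n\le j}\op{U_n(G)}$ and $t=(\op G-2)_+$. By \eqref{eq:growth}, $\Lambda\le(j+1)e^{1+j^2t}$. Fact~\ref{fact:norm} gives $\E e^{18\sqrt d\,t}\le C$. Since $3q\le18j$ and $j^3\le\sqrt d$,
\begin{equation}\label{eq:Lambda}
\Lp\Lambda{3q}\le Cj.
\end{equation}

\begin{lemma}\label{lem:Gamma}
There is an $\F$-measurable variable $\Gamma$ with $\Lp\Gamma q\le\poly(j)$ such that, for all $n\le j$ and all $\F$-measurable $P\in\Sym^d$,
\[\op{X_n}\le\Gamma,\qquad\fro{\Pi_0X_n}\le\Gamma,\qquad\Var_\F\ip{U_n(G)}P\le\frac{\Gamma^2\fro P^2}d.\]
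\end{lemma}
\begin{proof}
Clearly $\op{X_n}\le\EF\Lambda$. Let $G'=\sum_ty_t'Q_t+G_\perp$, and define $\Lambda'$ from $G'$ as $\Lambda$ is defined from $G$. Given $\F$, the matrix $G'$ is exactly GOE. By rotational invariance $\EF U_n(G')$ is a multiple of $I$, so \eqref{eq:diff} gives
\[\fro{\Pi_0X_n}\le\EF\fro{U_n(G)-U_n(G')}\le\EF\big[j\Lambda\Lambda'\fro{G-G'}\big].\]
By \eqref{eq:diff} again, the gradient of $\ip{U_n(G)}P$ has Frobenius norm at most $j\Lambda^2\fro P$. The Poincar\'e inequality for $G_\perp$ bounds the conditional variance by $\frac2dj^2\EF[\Lambda^4]\fro P^2$. We may therefore take
\[\Gamma=\EF\big[\Lambda+j\Lambda\Lambda'\fro{G-G'}\big]+\big(2j^2\,\EF\Lambda^4\big)^{1/2}.\]
The variable $\fro{G-G'}^2$ has the law of $\frac4d\chi_N^2$, so $\Lp{\fro{G-G'}}{3q}\le C\sqrt{(N+q)/d}\le C\sqrt j$. H\"older's inequality and \eqref{eq:Lambda} bound $\Lp\Gamma q$.
\end{proof}

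\subsection{The Wick-ordered determinant and adjugate}

Define homogeneous polynomials $a_n$ and $B_n$ of degree $n$, and their Wick orderings, by
\[\det(I-zM)=\sum_na_n(M)z^n,\qquad\adj(I-zM)=\sum_nB_n(M)z^n,\qquad h_n=\wick{a_n}(G),\qquad H_n=\wick{B_n}(G).\]
Terms with negative index are zero. Jacobi's formula gives $\nabla a_{n+1}=-B_n$, and hence $\nabla h_{n+1}=-H_n$.

\begin{lemma}\label{lem:moments}
$\E h_n^2\le n+1$ and $\E\fro{H_n}^2\le d(n+1)(n+2)/2$.
\end{lemma}
\begin{proof}
We have $a_n(M)=(-1)^n\sum_{|S|=n}\det M_S$. Different principal minors share no monomials, so their Wick orderings are orthogonal. Expand one minor over permutations $\pi$ of $S$. Two permutations give the same monomial exactly when they differ by reversing cycles of length at least $3$, and then they have the same sign. Apply Fact~\ref{fact:wick}(a). A fixed point contributes $2/d$ and a transposition contributes $2/d^2$. A cycle of length $\ell\ge3$ contributes $4/d^\ell$, which is $2/d^\ell$ for each of its two orientations. Therefore
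\[\E h_n^2=\binom dnd^{-n}\sum_\pi2^{\#\text{cycles}(\pi)}=\binom dn\frac{(n+1)!}{d^n}\le n+1.\]
The second bound follows from Fact~\ref{fact:wick}(b) applied to $a_{n+1}$.
\end{proof}

The matrices $H_n$ satisfy an exact recurrence that is very close to the Chebyshev recurrence.

\begin{lemma}\label{lem:rec}
For all $n\ge0$, $\ H_n-GH_{n-1}+H_{n-2}=h_nI+\frac{n-1}dH_{n-2}$.
\end{lemma}
\begin{proof}
For small $z$ write $\Delta=\det(I-zM)$, $T=(I-zM)^{-1}$ and $B=\Delta T=\adj(I-zM)$. From $(I-zM)B=\Delta I$ we get
\begin{equation}\label{eq:plainrec}
B_n=a_nI+MB_{n-1}.
\end{equation}
We have $\partial_ZB=z\Delta\big(TZT-\tr(TZ)T\big)$. A GOE matrix $Z$ satisfies $\E[ZTZ]=\frac1d(\tr(T)I+T)$ and $\E[Z\tr(TZ)]=\frac2dT$. Thus
\[\E_Z[Z\,\partial_ZB]=\frac zd\,\Delta\big(\tr(T)T-T^2\big).\]
Using $zMT=T-I$, we also have $z\,\partial_zB=(d-1)B-\Delta(\tr(T)T-T^2)$. Combining the two identities,
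\[\E_Z[Z\,\partial_ZB]=\frac zd\big((d-1)B-z\,\partial_zB\big).\]
The coefficient of $z^{n-1}$ reads $\E_Z[Z\,\partial_ZB_{n-1}]=\frac{d-n+1}dB_{n-2}$. Now Wick-order \eqref{eq:plainrec} using Fact~\ref{fact:wick}(c).
\end{proof}

\begin{lemma}\label{lem:conv}
For $n\le j$, $\ \EF H_n=\sum_{m=0}^n(\EF h_m)X_{n-m}+E_n$, where $\Lp{\fro{E_n}}2\le\poly(j)/\sqrt d$.
\end{lemma}
\begin{proof}
Solving the recurrence of Lemma~\ref{lem:rec} by means of \eqref{eq:gen} gives
\[H_n=\sum_{m=0}^nh_mU_{n-m}(G)+\sum_{m=2}^n\frac{m-1}dU_{n-m}(G)H_{m-2}.\]
The second sum has Frobenius norm at most $\frac{j\Lambda}d\sum_{m\le j}\fro{H_m}$. By H\"older's inequality with exponents $p,q$, together with \eqref{eq:Lambda} and Lemma~\ref{lem:moments}, its $L^2$ norm is at most $\poly(j)/\sqrt d$.

For the first sum, test against matrices of unit Frobenius norm and use Cauchy--Schwarz with the variance bound of Lemma~\ref{lem:Gamma}. This gives
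\[\fro{\EF[h_mU_{n-m}(G)]-(\EF h_m)X_{n-m}}\le(\EF h_m^2)^{1/2}\frac\Gamma{\sqrt d}.\]
The right side has $L^2$ norm at most $\Lp{h_m}p\Lp\Gamma q/\sqrt d\le\poly(j)/\sqrt d$.
\end{proof}

Wick ordering is useful here because its posterior means have a simple form. Define the complex symmetric matrix
\[M_\star=\sum_{t\le N}(y_t+iy_t')Q_t.\]

\begin{lemma}\label{lem:wickpost}
For every polynomial $P$, $\ \EF[\wick P(G)]=\EF[P(M_\star)]$.
\end{lemma}
\begin{proof}
Given $\F$, the matrix $G+iZ$ has the law of $M_\star+(G_\perp+iZ_\perp)$, where $Z_\perp$ is a conditionally independent copy of $G_\perp$. The second summand is conditionally independent of $M_\star$, and its law is invariant under multiplication by $e^{i\theta}$. Averaging a polynomial over $\theta$ removes this summand.
\end{proof}

We next show that the queries after the first barely affect the determinant. Define $\eta_n$ and $\theta_n$ by
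\[\sum_n\eta_nz^n=\exp(-z\tr G-z^2),\qquad\sum_n\theta_nz^n=\exp(z\tr G+z^2).\]
Cauchy's estimate on $|z|=1$ gives $|\eta_n|,|\theta_n|\le e^{1+|\tr G|}$. Since $\tr G\sim\Nor(0,2)$, both have $L^3$ norm at most $C$.

\begin{lemma}\label{lem:det}
For $n\le j$, $\ \Lp{\EF h_n-\eta_n}2\le\poly(j)/\sqrt d$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:wickpost} to the first query alone. There $M_\star=\frac{\tr G+i\xi}dI$ with $\xi\sim\Nor(0,2)$, and $\E e^{-iz\xi}=e^{-z^2}$. Therefore
\[\E[h_n\mid\F_1]=\binom dn d^{-n}\,\E_\xi(-\tr G-i\xi)^n=\eta_n\prod_{m<n}\Big(1-\frac md\Big),\]
which is within $Cj^2/d$ of $\eta_n$ in $L^2$.

Let $t\ge2$. Given $\F_{t-1}$, the variable $\E[h_n\mid\F_t]$ is a polynomial in $y_t\sim\Nor(0,2/d)$, with derivative $-\E[\ip{H_{n-1}}{Q_t}\mid\F_t]$. The Poincar\'e inequality, the tower property and Jensen's inequality give
\[\E\big(\E[h_n\mid\F_t]-\E[h_n\mid\F_{t-1}]\big)^2\le\frac2d\,\E\ip{\EF H_{n-1}}{Q_t}^2.\]
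These martingale increments are orthogonal, and $Q_2,\dots,Q_N$ are orthonormal and traceless on every transcript. By Bessel's inequality,
\[\E\big(\EF h_n-\E[h_n\mid\F_1]\big)^2\le\frac2d\,\E\fro{\Pi_0\EF H_{n-1}}^2.\]
Lemmas~\ref{lem:Gamma} and~\ref{lem:conv} give $\fro{\Pi_0\EF H_{n-1}}\le\Gamma\sum_{m<n}|\EF h_m|+\fro{E_{n-1}}$. By H\"older's inequality this has $L^2$ norm at most $\poly(j)$.
\end{proof}

The last lemma is where the threshold $N/d$ appears.

\begin{lemma}\label{lem:entire}
Both $\E|\EF h_j|$ and $\E\,\op{\sum_{m=0}^j\theta_m\,\EF H_{j-m}}$ are at most $4(115k/j)^{j/2}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:wickpost}, the two quantities inside the norms are the coefficients of $z^j$ in the entire functions
\[\EF\det(I-zM_\star)\qquad\text{and}\qquad e^{z\tr G+z^2}\,\EF\adj(I-zM_\star).\]
For a complex $d\times d$ matrix $Y$, the number $|\det Y|$ is the product of its singular values, and $\op{\adj Y}$ is the product of the largest $d-1$. Since $s\le e^{(s^2-1)/2}$, both are at most $\exp(\frac12(\fro Y^2-d+1))$. Moreover,
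\[\fro{I-zM_\star}^2\le d+2|z||\tr M_\star|+|z|^2\fro{M_\star}^2,\qquad\tr G=\operatorname{Re}\tr M_\star.\]
On the circle $|z|=r$, both functions are therefore bounded in norm by
\[\Psi_r=\EF\exp\Big(\tfrac12+r^2+2r|\tr M_\star|+\tfrac{r^2}2\fro{M_\star}^2\Big).\]
For every algorithm, $\tr M_\star$ has independent $\Nor(0,2)$ real and imaginary parts, and $\fro{M_\star}^2$ has the law of $\frac2d\chi^2_{2N}$. For $r^2\le d/8$, Cauchy--Schwarz gives
\[\E\Psi_r\le e^{1/2+r^2}\cdot2e^{16r^2}\cdot\Big(1-\frac{4r^2}d\Big)^{-N/2}\le4e^{21kr^2}.\]
By Cauchy's estimate each coefficient has norm at most $r^{-j}\Psi_r$. Take $r^2=j/(42k)$ and use $42e<115$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cone}}

\begin{proof}
Combine Lemmas~\ref{lem:conv} and~\ref{lem:det} with $\op{X_n}\le\Gamma$. Since $q\ge6$, we obtain for $n\le j$
\[\EF H_n=\sum_{m=0}^n\eta_mX_{n-m}+E_n',\qquad\Lp{\op{E_n'}}{3/2}\le\frac{\poly(j)}{\sqrt d}.\]
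The power series with coefficients $\eta_n$ and $\theta_n$ are reciprocal, so
\[X_j=\sum_{m=0}^j\theta_m\,\EF H_{j-m}-\sum_{m=0}^j\theta_mE_{j-m}'.\]
Lemma~\ref{lem:entire} bounds the expected norm of the first sum. Since $\Lp{\theta_m}3\le C$, H\"older's inequality bounds that of the second by $\poly(j)/\sqrt d$.
\end{proof}

\section{Sharp lower bounds in high dimension}

Throughout this section $C_0\le\kappa\le d^{c_0}$, and we use the hard instance
\[\rho=1-\sqrt{\frac{10}\kappa},\qquad\gamma=\frac{(1-\rho)^2}2=\frac5\kappa,\qquad A=\frac{(1+\rho^2)I-\rho G}\gamma,\qquad\Sigma=(\gamma A)^{-1}.\]
We have $\rho\ge\frac12$ and $\log\frac1\rho=\Theta(\kappa^{-1/2})$. If $\op G\le2+\gamma$, then $\gamma I\preceq\gamma A\preceq5I$, so $I\preceq A\preceq\kappa I$. Linear queries to $A$ and to $G$ are equivalent.

We fix $c_1\in(0,\frac16)$ so small that every $\poly(j)$ factor below is $O(d^{1/20})$ for $j\le d^{c_1}$. We then take $c_0$ much smaller than $c_1$, and finally $C_0$ large. Call an integer $j$ \emph{admissible} if $\sqrt\kappa\le j\le d^{c_1}$. Each choice of $j$ below is admissible under these conventions.

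\subsection{Constant accuracy}

\begin{lemma}\label{lem:signal}
Let $j$ be admissible and let $g\sim\Nor(0,I)$ be independent of $G$. With probability $1-o(1)$, we have $\op G\le2+j^{-2}\le2+\gamma/3$ and, for $n\in\{0,j\}$,
\[\Big|\frac{\tr(\Sigma U_n(G))}d-\rho^n\Big|\le d^{-1/6},\qquad\Big|\frac{g^\top\Sigma U_n(G)g}d-\rho^n\Big|\le d^{-1/6}.\]
\end{lemma}
\begin{proof}
The norm bound follows from Fact~\ref{fact:norm}. Let $\phi(s)=U_n(s)/(1+\rho^2-\rho s)$ for $|s|\le2+j^{-2}$, extended continuously by constants outside this interval. By \eqref{eq:growth}, \eqref{eq:diff} and $\kappa\le j^2$, the supremum, Lipschitz constant and total variation of $\phi$ are at most $\poly(j)$. By \eqref{eq:gen} and orthonormality, its semicircle integral is $\rho^n$. Fact~\ref{fact:sc} then gives
\[\Big|\frac1d\E\tr\phi(G)-\rho^n\Big|\le\poly(j)\,d^{-1/4}.\]
The function $\tr\phi$ is $\poly(j)\sqrt d$-Lipschitz on $\Sym^d$, so $\frac1d\tr\phi(G)$ has variance at most $\poly(j)/d^2$. Given $G$, the variable $\frac1dg^\top\phi(G)g$ has mean $\frac1d\tr\phi(G)$ and variance at most $\poly(j)/d$. Apply Chebyshev's inequality.
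\end{proof}

\begin{lemma}\label{lem:nosignal}
Let $j$ be admissible with $\rho^j\ge d^{-1/8}$. If an algorithm with budget $N\le dj/4000$ outputs vectors $u,v$, then
\[\Pr\big[\,|u||v|\le4\kappa\ \text{ and }\ u^\top U_j(G)v\ge\rho^j/2\,\big]\le\tfrac1{10}.\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:Gamma} with $P=\frac12(uv^\top+vu^\top)$ gives $\EF|u^\top U_j(G)v|\le|u||v|(\op{X_j}+\Gamma/\sqrt d)$. We may use Theorem~\ref{thm:cone} with $k\le j/2000$. By Markov's inequality, the probability is at most
\[8\kappa\rho^{-j}\Big(4\Big(\frac{115}{2000}\Big)^{j/2}+\frac{\poly(j)}{\sqrt d}\Big)\le32j^22^{-j}+\poly(j)\,d^{-3/8}\le\frac1{10}.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:const}
Every $\frac12$-sampler has budget $\Omega(d\sqrt\kappa\log d)$.
\end{proposition}
\begin{proof}
Let $j=\lfloor\log d/(8\log\frac1\rho)\rfloor=\Theta(\sqrt\kappa\log d)$, so that $\rho^j\ge d^{-1/8}$. For a point $x$ put $u=v=x/\sqrt{\gamma d}$. A true sample is $x=\sqrt\gamma\,\Sigma^{1/2}g$. By Lemma~\ref{lem:signal}, with probability $1-o(1)$ the instance is valid, $|u|^2\le2$, and $u^\top U_j(G)u\ge\rho^j/2$. The output of a $\frac12$-sampler therefore has these properties with probability at least $\frac12-o(1)$. By Lemma~\ref{lem:nosignal}, its budget exceeds $dj/4000$.
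\end{proof}

\subsection{High accuracy}

For very small $\eps$, the error term in Theorem~\ref{thm:cone} is too large. We instead use $h_j$ directly as a test function, since Lemma~\ref{lem:entire} has no error term. We need to know that $h_j$ correlates with the total variance of the target.

\begin{lemma}\label{lem:corr}
Let $j$ be admissible. There is a function $\chi:\Sym^d\to[0,1]$, equal to $1$ when $\op G\le2+\gamma/3$ and to $0$ when $\op G\ge2+\gamma$, such that $|\E[h_j\,\chi(G)\tr\Sigma]|\ge\rho^{2j}/10$.
\end{lemma}
\begin{proof}
Let $\chi$ be the indicator of $\{\op G\le2+2\gamma/3\}$, convolved $j+1$ times with the uniform distribution on symmetric matrices with entries in $[-\tau,\tau]$, where $\tau=\gamma/(3d(j+1))$. It has the stated values and is $C^j$. Placing each derivative on a different factor of the convolution shows that its partial derivatives of order $n\le j$ are at most $\tau^{-n}\le d^{Cn}$.

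Let $w=\rho+\rho^{-1}$, $X=wI-G$ and $\Phi(G)=\tr X^{-1}=\rho\tr\Sigma$. Let $\mathcal D=a_j(\frac2d\nabla_G)$. By Fact~\ref{fact:wick}(d), $\E[h_j\chi\Phi]=\E[\mathcal D(\chi\Phi)]$.

Let $r_1,\dots,r_d$ be the eigenvalues of $X^{-1}$. On the support of $\chi$ they lie in $[\frac16,\kappa]$. Differentiate Fact~\ref{fact:cayley} at $s=0$ and sum over $S$. Since $\nabla_G=-\nabla_X$, this gives
\[\mathcal D\log\det X=\frac{2(j-1)!}{d^j}\sum_{|S|=j}\prod_{i\in S}r_i.\]
Differentiating in $w$,
\[-\mathcal D\Phi=\frac{2(j-1)!}{d^j}\sum_{|S|=j}\Big(\sum_{i\in S}r_i\Big)\prod_{i\in S}r_i\ \ge\ \frac{j!}{3d^j}\sum_{|S|=j}\prod_{i\in S}r_i\ \ge\ \frac13\Big(\frac{\tr X^{-1}-j\kappa}d\Big)^j.\]
The last step counts ordered choices of $j$ distinct indices. In particular $-\mathcal D\Phi>0$ on the support of $\chi$. On the event of Lemma~\ref{lem:signal} we have $\frac1d(\tr X^{-1}-j\kappa)\ge\rho-2d^{-1/6}\ge\rho^2$. So the region $\op G<2+\gamma/3$ contributes at least $\rho^{2j}/6$ to $-\E[\mathcal D(\chi\Phi)]$.

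On the support of $\chi$, partial derivatives of $\Phi$ of order $n$ are at most $d\,n!\,(2\kappa)^{n+1}$. The Leibniz rule gives $|\mathcal D(\chi\Phi)|\le d^{Cj}$ everywhere. By Fact~\ref{fact:norm}, the remaining region contributes at most $2d^{Cj}e^{-d\gamma^2/36}\le\rho^{2j}/15$ in absolute value. Hence $|\E[h_j\chi\Phi]|\ge\rho^{2j}/10$, and dividing by $\rho$ only increases the left side.
\end{proof}

\begin{proposition}\label{prop:high}
For $\exp(-d^{c_0})\le\eps\le d^{-10}$, every $\eps$-sampler has budget $\Omega(d\sqrt\kappa\log\frac1\eps)$.
\end{proposition}
\begin{proof}
Let $j=\lfloor\log\frac1\eps/(4\log\frac1\rho)\rfloor=\Theta(\sqrt\kappa\log\frac1\eps)$. Then $\rho^{2j}\ge\sqrt\eps$ and $j\ge\log d$. Define $k$ as in Theorem~\ref{thm:cone}; we may assume $k\le j$. Let $x$ be the output, and let $m(G)=\E[\min\{|x|^2,d^2\}\mid G]$. As $x$ is $\F$-measurable, Lemma~\ref{lem:entire} gives
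\begin{equation}\label{eq:algcorr}
|\E[h_j\,m(G)]|\le d^2\,\E|\EF h_j|\le4d^2(115k/j)^{j/2}.
\end{equation}

On the support of $\chi$ the instance is valid. There a true sample has $\E|x|^2=\gamma\tr\Sigma$, and its squared norm is stochastically dominated by $\chi_d^2$. Hence $|m(G)-\gamma\tr\Sigma|\le\eps d^2+e^{-d}$. Since $\Pr[\chi(G)\ne1]\le2e^{-d\gamma^2/36}$ is much smaller than $\eps^2$,
\[\Lp{m(G)-\gamma\,\chi(G)\tr\Sigma}2\le2\eps d^2.\]
By Lemmas~\ref{lem:moments} and~\ref{lem:corr},
\[|\E[h_j\,m(G)]|\ge\frac{\gamma\rho^{2j}}{10}-2\eps d^2\sqrt{j+1}\ge\frac{4\rho^{2j}}d,\]
where we used $\eps\le d^{-5}\rho^{2j}$. Comparing with \eqref{eq:algcorr} gives $(115k/j)^{j/2}\ge d^{-3}\rho^{2j}\ge(4e^3)^{-j}$. Thus $k\ge cj$, and $N=\Omega(dj)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:sharp} and Corollary~\ref{cor:opt}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bound is \eqref{eq:upper}. For the lower bound, use Proposition~\ref{prop:const} if $\eps\ge d^{-10}$, and Proposition~\ref{prop:high} otherwise.
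\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:opt}]
Let $j=\lfloor\log\frac1\eps/(2\log\frac1\rho)\rfloor$, so that $\rho^j\ge\sqrt\eps\ge d^{-1/8}$. Take $b=g/\sqrt d$ with $g$ a standard Gaussian vector, which we include in the seed. Given the output $x$, put $u=b$ and $v=x/\gamma$.

With probability at least $\frac12-o(1)$, the algorithm succeeds, $|b|\le2$, and the event of Lemma~\ref{lem:signal} holds. In that case $|\Sigma b|\le\kappa$ and $|v-\Sigma b|\le\eps\kappa$, so $|u||v|\le4\kappa$. By \eqref{eq:growth}, $\op{U_j(G)}\le e(j+1)$, and so
\[u^\top U_j(G)v\ge\rho^j-d^{-1/6}-2e(j+1)\eps\kappa\ge\rho^j/2.\]
Here we used $\kappa\le\eps^{-1/6}$, which gives $j\eps\kappa=O(\eps^{3/4}\log\frac1\eps)$. By Lemma~\ref{lem:nosignal}, the budget exceeds $dj/4000$.
\end{proof}

\section{Conclusion}

We have shown that sampling a well-conditioned density requires order $d\min\{\sqrt\kappa,d\}$ numbers, however they are collected, and have found the exact order for high-dimensional Gaussians. Two questions are not settled here.

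\paragraph{The logarithm at intermediate condition numbers.} For $d^{c_0}<\kappa<d^2$, Theorem~\ref{thm:all} and \eqref{eq:upper} differ by up to a factor $\log d$. An analog of Theorem~\ref{thm:cone} for an ensemble with a hard spectral edge would address this. Our proof uses the Gaussian form of the posterior throughout.

\paragraph{Non-Gaussian targets.} Our lower bounds apply to the whole $\kappa$-conditioned class, but we prove them optimal only for Gaussians. They also give no more than order $d$ when translated to gradient queries. Deciding whether some log-concave densities with $\kappa=\poly(d)$ need $d^{1+\Omega(1)}$ gradients, or $d^{2+\Omega(1)}$ evaluations, requires instances that are not quadratic.

\end{document}
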